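\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\auleq}{\underset{a.u.}{\leq}}

\begin{document}

\title[Law of iterated logarithm]{An elementary proof of the non-commutative law of iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp Law of Iterated Logarithm (LIL) for non-commutative martingales, due to Panja, Ricard and Saha \cite{PRS}. It uses only the spectral theorem and basic properties of traces and conditional expectations. In particular, it needs no Golden--Thompson inequality, for two or for three operators, and no $L_p$ Doob inequality. The same estimates also give the non-commutative Hartman--Wintner LIL.
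\end{abstract}

\maketitle

\section{Introduction}

The law of iterated logarithm (LIL) gives the exact almost sure size of the largest fluctuations of a sum of centered random variables. For independent summands, its basic forms are those of Kolmogorov \cite{Kol} and of Hartman and Wintner \cite{HW}. Stout \cite{Sto} carried Kolmogorov's theorem over to martingales. To recall his result, put $L(r)=1$ for $0\le r\le e^e$ and $L(r)=\ln\ln r$ for $r>e^e$. If the conditional variance $s_n^2$ of a real martingale $(X_n)$ tends to infinity, and its increments are bounded by $\alpha_ns_n/\sqrt{L(s_n^2)}$ with $\alpha_n\to0$, then
\[
\limsup_{n\to\infty}\frac{X_n}{\sqrt{s_n^2L(s_n^2)}}=\sqrt2\quad\text{a.s.}
\]

In non-commutative probability one works in a von Neumann algebra $\CM$ with a faithful normal tracial state $\tau$, and almost sure bounds become almost uniform (a.u.) bounds; see Definition~\ref{def:au}. Only the upper half of the LIL survives, as free semicircular sequences show. Konwerska \cite{Kon} treated independent variables, and Zeng \cite{Zen} treated self-adjoint martingales with the constant $2$. The optimal constant was reached by Panja, Ricard and Saha in the following theorem, which we reprove here.

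\begin{thm}[{\cite[Theorem 1.2]{PRS}}]\label{thm:main}
Let $(x_n)_{n\ge0}$ be a martingale in $(\CM,\tau)$, not necessarily self-adjoint, with $x_0=0$ and differences $d_n=x_n-x_{n-1}$. Put
\begin{equation}\label{eq:sn}
s_n^2=\max\Big\{\Big\|\sum_{i=1}^nE_{i-1}(d_i^*d_i)\Big\|,\ \Big\|\sum_{i=1}^nE_{i-1}(d_id_i^*)\Big\|\Big\},
\qquad u_n=L(s_n^2)^{1/2}.
\end{equation}
If $s_n\to\infty$ and $\norm{d_n}\le\alpha_ns_n/u_n$ for some positive numbers $\alpha_n\to0$, then
\[
\limsup_{n\to\infty}\frac{x_n}{s_nu_n}\auleq\sqrt2 .
\]
\end{thm}

The proof in \cite{PRS} rests on two substantial theorems. Exponential moments are bounded through Lieb's three-operator Golden--Thompson inequality, as extended to von Neumann algebras by Randrianantoanina \cite{Ran}. They are then converted to $L_p$-norms, so that Junge's asymmetric Doob inequality \cite{Jun} in $L_p(\ell_\infty^c)$ can be applied. The later variant of Panja and Saha \cite[Lemma 3.2]{PS} uses the same two theorems.

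We use neither. As in \cite{Fre,Oli,Tro,Ran,PRS}, we show that the trace of a compensated exponential decreases in time. The point is to expand two consecutive values around one \emph{predictable} operator $a$. If $d$ is the next difference and $v$ its conditional variance, the inductive step reads
\[
\tau(e^{a+d})\le\tau\big(e^a(1+d+cd^2)\big)=\tau\big(e^a(1+cv)\big)\le\tau(e^{a+cv}).
\]
Both inequalities are Taylor estimates. We deduce them from scalar ones, with $c$ close to $1/2$ when $\norm d$ is small. Stopping $|x_n|^2$ then turns the exponential moment directly into the required projection. This projection lies in $\CM$ even if $x_n$ is not self-adjoint, so a.u. bounds never have to be transferred from a larger algebra.

Several of our tools are classical, and we prove them in the form needed. The passage from scalars to traces is the generalized Klein inequality (see \cite{Pet}). The stopping projections are Cuculescu's \cite{Cuc}, applied to squares as in the non-commutative Kolmogorov inequality (cf.\ \cite{Bat}). Jiao, Luo and Zhou \cite{JLZ} have used Cuculescu's projections for a maximal Azuma inequality, in bilateral form and with an unspecified constant in the exponent. The $2\times2$ dilation and the geometric blocks are standard, and both appear in \cite{PRS}. The steps for which we know no earlier source are the expansion displayed above and the proof of the upper bound in Lemma~\ref{lem:taylor}.

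Section~\ref{sec:prelim} fixes the notation and proves the exponential and maximal inequalities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mart}. Section~\ref{sec:indep} is a complement, in which we recover the Hartman--Wintner theorem of \cite{PRS}.

\section{Preliminaries}\label{sec:prelim}

We write $\norm x$ for the operator norm, $|x|=(x^*x)^{1/2}$ and $\norm x_2=\tau(|x|^2)^{1/2}$. Recall that $\tau(ab)\ge0$ for $a,b\ge0$, and that any sequence of projections satisfies
\begin{equation}\label{eq:union}
\tau\Big(1-\bigwedge_kq_k\Big)\le\sum_k\tau(1-q_k).
\end{equation}

\begin{defn}\label{def:au}
For operators $z_n$ affiliated with $\CM$, the notation $\limsup_nz_n\auleq C$ means that for all $\epsilon,\delta>0$ some projection $q\in\CM$ satisfies $\tau(1-q)<\epsilon$ and $\limsup_n\norm{z_nq}\le C+\delta$.
\end{defn}

Let $\CM_0\subset\CM_1\subset\cdots$ be unital von Neumann subalgebras of $\CM$. The trace preserving conditional expectation $E_n$ onto $\CM_n$ is a positive $\CM_n$-bimodule map and a contraction for $\norm\cdot_2$. A martingale is a sequence $x_n\in\CM_n$ with $E_{n-1}(x_n)=x_{n-1}$. All our martingales start at $x_0=0$, and $d_n$, $s_n$ are always defined as in Theorem~\ref{thm:main}.

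We shall use Klein's principle: if $a,b\in\CM$ are self-adjoint and $f_i,g_i$ are finitely many continuous real functions, then
\begin{equation}\label{eq:klein}
F(r,t):=\sum_if_i(r)g_i(t)\ge0\ \text{ on }\mathbb R^2
\quad\Longrightarrow\quad
\sum_i\tau\big(f_i(a)g_i(b)\big)\ge0 .
\end{equation}
Indeed, if $a=\sum_jr_jp_j$ and $b=\sum_kt_kq_k$ have finite spectra, the last sum equals $\sum_{j,k}F(r_j,t_k)\tau(p_jq_k)\ge0$. The general case follows by approximating $a$ and $b$ in norm.

\begin{lem}\label{lem:taylor}
Let $a,y\in\CM$ be self-adjoint and put $D=\tau(e^{a+y})-\tau\big(e^a(1+y)\big)$. Then $D\ge0$. If $\norm y<\sqrt2$, then also
\[
D\le\frac{\tau(e^ay^2)}{(\sqrt2-\norm y)^2}.
\]
\end{lem}

\begin{proof}
For real $h$ we have
\[
(e^{h/2}-1)^2\le e^h-1-h=h^2\int_0^1(1-u)e^{uh}\,du\le h^2\Big(\frac13+\frac{e^h}6\Big),
\]
since $e^{h/2}\ge1+h/2$ and $e^{uh}\le1-u+ue^h$. Taking $h=t-r$ and multiplying by $e^r$ gives
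\[
(e^{t/2}-e^{r/2})^2\le e^t-e^r(1+t-r)\le\tfrac13e^r(t-r)^2+\tfrac16e^t(t-r)^2 .
\]
Expand the squares and apply \eqref{eq:klein} with $b=a+y$. By traciality, $e^r(t-r)^2$ becomes $\tau(e^ay^2)$ and $e^t(t-r)^2$ becomes $\tau(e^by^2)$. Hence
\[
\norm{e^{b/2}-e^{a/2}}_2^2\le D\le\tfrac13\norm{ye^{a/2}}_2^2+\tfrac16\norm{ye^{b/2}}_2^2 .
\]
The left inequality is the usual comparison of Hellinger distance with relative entropy. It shows that $D\ge0$ and, with $A=\norm{ye^{a/2}}_2$, that $\norm{ye^{b/2}}_2\le A+\norm y\sqrt D$. The right inequality now yields $D\le\frac12(A+\norm y\sqrt D)^2$, that is, $(\sqrt2-\norm y)\sqrt D\le A$.
\end{proof}

This is enough for an exponential inequality with the correct leading constant.

\begin{prop}\label{prop:exp}
Let $(x_n)_{n=0}^N$ be a martingale, and let $\lambda>0$ satisfy $\lambda\norm{d_n}\le\rho<\sqrt2$ for $1\le n\le N$. Then, with $c=(\sqrt2-\rho)^{-2}$,
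\[
\tau\big(\cosh(\lambda|x_N|)\big)\le\exp(c\lambda^2s_N^2).
\]
\end{prop}

\begin{proof}
By scaling we take $\lambda=1$. Suppose first that the martingale is self-adjoint, and put
\[
v_n=E_{n-1}(d_n^2),\qquad a_n=x_n+c\,(s_N^2-v_1-\dots-v_n).
\]
Fix $1\le n\le N$. The operator $a=a_{n-1}-cv_n$ lies in $\CM_{n-1}$, and $a_n=a+d_n$. Using in turn the upper bound of Lemma~\ref{lem:taylor}, the expectation $E_{n-1}$ and the lower bound of the lemma, we get
\begin{equation}\label{eq:step}
\tau(e^{a_n})\le\tau\big(e^a(1+d_n+cd_n^2)\big)=\tau\big(e^a(1+cv_n)\big)\le\tau(e^{a_{n-1}}).
\end{equation}
Since $a_N-x_N\ge0$, one more use of the lower bound gives
\[
\tau(e^{x_N})\le\tau\big(e^{x_N}(1+a_N-x_N)\big)\le\tau(e^{a_N})\le\tau(e^{a_0})=e^{cs_N^2}.
\]

For an arbitrary martingale, apply this bound to the self-adjoint martingale
$\tilde x_n=\left(\begin{smallmatrix}0&x_n\\x_n^*&0\end{smallmatrix}\right)$
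in $M_2(\CM)$, with the filtration $M_2(\CM_n)$ and the normalized trace $\tilde\tau$. As $\tilde d_n^{\,2}=\operatorname{diag}(d_nd_n^*,d_n^*d_n)$, the numbers $\norm{d_n}$ and $s_N$ do not change. Odd powers of $\tilde x_N$ are off-diagonal, and $\tilde\tau(\tilde x_N^{2j})=\tau(|x_N|^{2j})$. Therefore $\tau(\cosh|x_N|)=\tilde\tau(e^{\tilde x_N})\le e^{cs_N^2}$.
\end{proof}

\begin{rem}
If one allows the two-operator Golden--Thompson inequality $\tau(e^{a+y})\le\tau(e^ae^y)$ \cite{Rus}, then \eqref{eq:step} holds with $c=(e^\rho-1-\rho)/\rho^2$. So the exact Bennett-type bound of \cite[Theorem 2.10]{PRS} does not need the three-operator inequality either. We shall not use this.
\end{rem}

The other ingredient is Kolmogorov's maximal inequality, combined with a tangent line.

\begin{lem}\label{lem:max}
Let $(x_n)_{n=0}^N$ be a martingale and $t>0$. There is a projection $q\in\CM$ such that $\norm{x_nq}\le t$ for all $n\le N$ and
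\[
\varphi(t^2)\,\tau(1-q)\le\tau\big(\varphi(|x_N|^2)\big)
\]
for every differentiable, convex, increasing function $\varphi:[0,\infty)\to[0,\infty)$.
\end{lem}

\begin{proof}
Starting from $q_0=1$, define elements of $\CM_n$ by
\[
b_n=q_{n-1}|x_n|^2q_{n-1},\qquad p_n=1_{(t^2,\infty)}(b_n)\le q_{n-1},\qquad q_n=q_{n-1}-p_n,
\]
and let $q=q_N$. Since $q\le q_n\le1-p_n$, we have $\norm{x_nq}^2\le\norm{x_nq_n}^2=\norm{q_nb_nq_n}\le t^2$. Since $x_np_n=E_n(x_Np_n)$, we have
\[
t^2\tau(p_n)\le\tau(p_nb_n)=\norm{x_np_n}_2^2\le\norm{x_Np_n}_2^2=\tau(p_n|x_N|^2).
\]
Summing over $n$ gives $\tau\big((1-q)(|x_N|^2-t^2)\big)\ge0$. By convexity, $\varphi(|x_N|^2)\ge\varphi(t^2)+\varphi'(t^2)(|x_N|^2-t^2)$, and $\varphi'(t^2)\ge0$. Thus
\[
\varphi(t^2)\,\tau(1-q)\le\tau\big((1-q)\varphi(|x_N|^2)\big)\le\tau\big(\varphi(|x_N|^2)\big).\qedhere
\]
\end{proof}

The lemma applies to $\varphi(r)=\cosh(\lambda\sqrt r)$, which is a power series in $r$ with positive coefficients. So, under the hypotheses of Proposition~\ref{prop:exp}, for every $t>0$ there is a projection $q\in\CM$ with
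\begin{equation}\label{eq:max}
\max_{n\le N}\norm{x_nq}\le t,\qquad\tau(1-q)\le2\exp\big(c\lambda^2s_N^2-\lambda t\big).
\end{equation}

\section{LIL for Martingales}\label{sec:mart}

It remains to apply \eqref{eq:max} along a geometric sequence of variances.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta>1$, and choose $\rho\in(0,\sqrt2)$ so that $c=(\sqrt2-\rho)^{-2}=\theta/2$. For $k\ge2$ put
\begin{equation}\label{eq:param}
\lambda_k=\theta^{-k}\sqrt{2\ln k},\qquad t_k=\theta^k\sqrt{2\ln k}.
\end{equation}
The sequence $(s_n)$ is non-decreasing, starts at $0$ and tends to infinity. Let $N_k$ be the last $n$ with $s_n\le\theta^k$.

We first check the bound on the differences. The function $r/L(r)$ is increasing, so for every fixed $m\ge1$,
\[
\lambda_k\max_{n\le N_k}\norm{d_n}\le\lambda_k\max_{n\le m}\norm{d_n}+\Big(\frac{2\ln k}{L(\theta^{2k})}\Big)^{1/2}\sup_{n>m}\alpha_n .
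\]
As $\lambda_k\to0$ and $L(\theta^{2k})\sim\ln k$, the right side tends to $\sqrt2\sup_{n>m}\alpha_n$. This is less than $\rho$ for a suitable $m$.

Hence, for all large $k$, we may apply \eqref{eq:max} with $N=N_k$, $\lambda=\lambda_k$ and $t=\theta t_k$. It provides a projection $q_k$ with
\begin{equation}\label{eq:block}
\max_{n\le N_k}\norm{x_nq_k}\le\theta t_k,\qquad\tau(1-q_k)\le2\exp(\theta\ln k-2\theta\ln k)=2k^{-\theta}.
\end{equation}
Let $\epsilon>0$. By \eqref{eq:union}, the projection $q=\bigwedge_{k\ge K}q_k$ satisfies $\tau(1-q)<\epsilon$ if $K$ is large enough. For large $n$, define $k\ge K$ by $\theta^{k-1}<s_n\le\theta^k$. Then $n\le N_k$, and so
\[
\frac{\norm{x_nq}}{s_nu_n}\le\theta^2\Big(\frac{2\ln k}{L(\theta^{2k-2})}\Big)^{1/2}\longrightarrow\theta^2\sqrt2\qquad(n\to\infty).
\]
Since $\theta>1$ was arbitrary, the theorem follows.
\end{proof}

\section{LIL for independent r.v.}\label{sec:indep}

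Let $(y_i)_{i\ge1}$ be a sequence in $L_2(\CM,\tau)$. Let $\CA_i$ be the von Neumann algebra generated by the polar part of $y_i$ and the spectral projections of $|y_i|$. Let $\CM_n$ be generated by $\CA_1,\dots,\CA_n$, with $\CM_0=\mathbb C$. The sequence is \emph{independent} if $\tau(ab)=\tau(a)\tau(b)$ for all $n$, $a\in\CM_{n-1}$ and $b\in\CA_n$. Equivalently, $E_{n-1}(b)=\tau(b)$ for $b\in\CA_n$.

As in \cite{PRS}, we cut each variable into three pieces. We use the same cutting levels for all summands at a given scale, which makes martingale convergence and Kronecker's lemma unnecessary.

\begin{thm}[{\cite[Theorem 4.4]{PRS}}]
Let $(y_i)$ be independent and identically distributed, with $\tau(y_i)=0$ and $\norm{y_i}_2\le1$. Then $x_n=y_1+\dots+y_n$ satisfies
\[
\limsup_{n\to\infty}\frac{x_n}{\sqrt{nL(n)}}\auleq\sqrt2 .
\]
\end{thm}

\begin{proof}
Let $\mu$ be the common distribution of the $|y_i|$, so that $\int r^2\,d\mu\le1$. Keep $\theta,\rho,\lambda_k,t_k$ from Section~\ref{sec:mart}. For fixed $k\ge2$, now put $N_k=\lfloor\theta^{2k}\rfloor$ and $r_k=\rho/(2\lambda_k)<\theta^k$, and let
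\[
y_i'=y_i1_{[0,r_k]}(|y_i|),\qquad z_i=y_i1_{(r_k,\theta^k]}(|y_i|),\qquad w_i=y_i1_{(\theta^k,\infty)}(|y_i|).
\]
Since $\tau(y_i)=0$, we have $x_n=Y_n+Z_n+W_n$, where $Y_n,Z_n,W_n$ are the partial sums of $y_i'-\tau(y_i')$, $z_i-\tau(z_i)$ and $w_i-\tau(w_i)$. We bound each of them for $n\le N_k$.

By independence, $(Y_n)$ is a martingale for which $s_{N_k}^2\le N_k\le\theta^{2k}$. Its differences have norm at most $2r_k=\rho/\lambda_k$. As in \eqref{eq:block}, there is a projection $q_k$ with $\norm{Y_nq_k}\le\theta t_k$ and $\tau(1-q_k)\le2k^{-\theta}$.

For the martingale $(Z_n)$, use Lemma~\ref{lem:max} with $\varphi(r)=r$. It gives a projection $q_k'$ with $\norm{Z_nq_k'}\le(\theta-1)t_k$ and, by orthogonality of the differences,
\[
\tau(1-q_k')\le\frac{\theta^{2k}}{(\theta-1)^2t_k^2}\int_{(r_k,\theta^k]}r^2\,d\mu
\le\frac{4}{(\theta-1)^2\rho^2}\int_{[0,\theta^k]}\theta^{-2k}r^4\,d\mu .
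\]
Here we used $r^2\le r^4/r_k^2$ for $r>r_k$, and $r_kt_k=\rho\theta^{2k}/2$.

Finally, let $q_k''=\bigwedge_{i\le N_k}1_{[0,\theta^k]}(|y_i|)$. Then $w_iq_k''=0$ for $i\le N_k$, so
\[
\norm{W_nq_k''}\le\theta^{2k}\int_{(\theta^k,\infty)}r\,d\mu\le\theta^k,
\qquad\tau(1-q_k'')\le\int_{(\theta^k,\infty)}\theta^{2k}\,d\mu .
\]

For each $r\ge0$, both $\sum_{k:\,\theta^k\ge r}\theta^{-2k}r^4$ and $\sum_{k:\,\theta^k<r}\theta^{2k}$ are at most $r^2/(1-\theta^{-2})$. So all three exceptional traces are summable in $k$. By \eqref{eq:union}, for $q=\bigwedge_{k\ge K}(q_k\wedge q_k'\wedge q_k'')$ the trace $\tau(1-q)$ is as small as we wish once $K$ is large. If $k\ge K$ and $\theta^{2k-2}<n\le\theta^{2k}$, then $\norm{x_nq}\le(2\theta-1)t_k+\theta^k$. Hence, by \eqref{eq:param},
\[
\limsup_{n\to\infty}\frac{\norm{x_nq}}{\sqrt{nL(n)}}\le\theta(2\theta-1)\sqrt2 ,
\]
and we conclude by taking $\theta$ close to $1$.
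\end{proof}

\end{document}
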